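\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Constants in Optimal Second-Order Sobolev Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 47B06, 31B15}
\keywords{Sobolev spaces, optimal spaces, best constants, Hessian, strictly singular operators, isocapacitary inequality}

\begin{document}

\begin{abstract}
We compute the norm of the optimal Sobolev embedding $V^2_0L^p(\Omega)\to L^{p^*,p}(\Omega)$ for every $1<p<n/2$, the Sobolev norm being the $L^p$ norm of the full Hessian. This is the second-order counterpart of Alvino's sharp inequality. It gives the exact value of all Bernstein numbers of the embedding and of its best lower bound on infinite-dimensional subspaces.

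For $1<p\le2$, we also prove that the best constants for the two Marcinkiewicz targets are given by radial functions. In particular, balls minimize the second-order $p$-capacity among sets of given volume.

The P\'olya--Szeg\H{o} principle is not available for second derivatives. We replace it by an isoperimetric argument that combines the level sets of $u$ with those of $|\nabla u|$ when $p\le 2$, and by an obstacle problem when $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\rn$ be a bounded domain, $1<p<n/m$, and $p^*=np/(n-mp)$. The smallest rearrangement-invariant (r.i.) target for the Sobolev space $V^m_0L^p(\Omega)$ is a Lorentz space:
\begin{equation}\label{intro:emb}
V^m_0L^p(\Omega)\hookrightarrow L^{p^*,p}(\Omega).
\end{equation}
This is the model case of the theory of Kerman and Pick \cite{KP06}, which describes optimal targets up to equivalent norms. For $m=1$, the exact constants are known as well. Aubin \cite{Au} and Talenti \cite{Ta1} found the constant for the Lebesgue target, and in 1977 Alvino \cite{Al} found the norm of \eqref{intro:emb}.

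The embedding \eqref{intro:emb} is not compact. Lang and Mihula \cite{LM23} proved that it is not even strictly singular. In \cite{LM25}, which is the starting point of the present paper, they extended this to a large class of Lambda spaces. They did so by constructing a copy of $\ell_q$ on which the optimal embedding is bounded below by an unspecified constant. For \eqref{intro:emb}, the best such lower bound and all Bernstein numbers coincide with the norm of the embedding \cite{LM23}. Measuring the non-compactness of \eqref{intro:emb} exactly is therefore the same problem as finding the best constant in the optimal Sobolev inequality.

For $m\ge2$, the classical approach to this problem breaks down, because the symmetric rearrangement of a smooth function need not be twice weakly differentiable. Cianchi \cite{Ci} developed a second-order symmetrization, which identifies optimal spaces but not best constants. If the Hessian is replaced by the Laplacian, sharp inequalities follow from potential theory and Talenti's comparison theorem (see \cite{DH,FK,Li}). This settles the case $p=2$, where $\|\nabla^2u\|_2=\|\Delta u\|_2$, but for $p\ne2$ the two norms are different. For the full higher-order gradient, best constants were found in the limiting case $p=n/m$ by Shafrir and Spector \cite{SS} and by Roychowdhury and Spector \cite{RS}. To our knowledge, the norm of \eqref{intro:emb} with the Euclidean norm of the Hessian has not been determined for any $p\in(1,n/2)$ other than $2$.

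We determine it in the whole range. Let $m=2$ and $|\nabla^2u|^2=\sum_{i,j}(\partial_i\partial_ju)^2$, and let $\omega_n$ be the volume of the unit ball. Theorem~\ref{thm:main} states that
\begin{equation}\label{intro:main}
\|u\|_{L^{p^*,p}}\le \frac{p^2}{\omega_n^{2/n}\,(n-2p)\sqrt{n(n+p^2-2p)}}\,\|\nabla^2u\|_{p},\qquad 1<p<\frac n2,
\end{equation}
and that the constant cannot be lowered.

The spike construction of \cite{LM25} applies to every target between the optimal space and the Marcinkiewicz space with the same fundamental function. For $p\le 2$, we also solve the problem at this other end. Theorem~\ref{thm:weak} states that the best constants in
\[
t^{1/p^*}u^*(t)\le C\|\nabla^2u\|_p\qquad\text{and}\qquad t^{1/p^*}u^{**}(t)\le C\|\nabla^2u\|_p
\]
are given by radially decreasing functions, which are described by a planar system of ordinary differential equations. The first statement contains an isoperimetric theorem: among compact sets $K$ of given volume, balls minimize
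\begin{equation}\label{intro:cap}
\capa_p(K)=\inf\Big\{\int_{\rn}|\nabla^2u|^p\dd x:\ u\in C_c^\infty(\rn),\ u\ge1\text{ on }K\Big\}.
\end{equation}

Section~\ref{sec:prel} collects notation and known results. In Section~\ref{sec:level}, we split the Hessian into the gradient of $|\nabla u|$ and a part given by the mean curvature of the level sets of $u$. Sobolev inequalities for the second part were studied by Cabr\'e and Sanch\'on \cite{CS}. We estimate it sharply by the Minkowski inequality of Agostiniani, Fogagnolo, and Mazzieri \cite{AFM}. The first part is harder, because $|\nabla u|$ is not radially monotone for the extremals in Theorem~\ref{thm:weak}. Our tool for it is Theorem~\ref{thm:key}, which orders one region of space by $|u|$ and the other by $|\nabla u|$.

In Section~\ref{sec:opt}, we prove \eqref{intro:main}. The two parts of the Hessian can be recombined without loss when $p\le2$. For $p>2$, we use instead the partial balayage of $|\Delta u|$ (see \cite{BrS,GS}). Obstacle problems have recently led to sharp comparisons between the Hessian and the Laplacian \cite{BSD,Gu}, and the first half of Proposition~\ref{prop:balayage} is in the same spirit. Section~\ref{sec:weak} treats the Marcinkiewicz targets.

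\section{Preliminaries}\label{sec:prel}

From now on, $n\ge3$, $1<p<n/2$, and
\[
p^*=\frac{np}{n-2p},\qquad p'=\frac p{p-1},\qquad \alpha=\frac np-2,\qquad N=n-1,\qquad \kappa=n\omega_n.
\]
We write $\Hd$ for the $(n-1)$-dimensional Hausdorff measure, $B_r$ for the open ball of radius $r$ centered at $0$, and $\|\cdot\|_p$ for the norm of $L^p(\rn)$.

\subsection{Rearrangements}
Let $f^*$ be the nonincreasing rearrangement of $f$. Set $f^{**}(t)=\frac1t\int_0^tf^*$ and $f^\star(r)=f^*(\omega_nr^n)$. For $1\le q\le P<\infty$, the Lorentz norm is
\[
\|f\|_{L^{P,q}}=\Big(\int_0^\infty f^*(t)^q\,t^{q/P-1}\dd t\Big)^{1/q}.
\]
It is convenient to work with
\begin{equation}\label{prel:J}
J(f)=\Big(\int_{\rn}\frac{f^\star(|x|)^p}{|x|^{2p}}\dd x\Big)^{1/p}=\omega_n^{2/n}\|f\|_{L^{p^*,p}}.
\end{equation}
By the Hardy--Littlewood--P\'olya principle \cite[Chapter~2]{BS}, every r.i.\ norm satisfies
\begin{equation}\label{prel:HLP}
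\|f_1+\dots+f_k\|_Y\le\|f_1^*+\dots+f_k^*\|_{Y(0,\infty)}.
\end{equation}

We call a Borel function $\varrho\colon\rn\to[0,\infty)$ a \emph{radius function} if $|\{\varrho<r\}|=\omega_nr^n$ for every $r>0$. Then $\int_{\rn}\phi(\varrho)\dd x=\kappa\int_0^\infty\phi(r)r^N\dd r$ for every Borel $\phi\ge0$. If $\phi$ is also nonincreasing, then
\begin{equation}\label{prel:HL}
\int_A\phi(\varrho)\dd x\le\kappa\int_{r_1}^{r_2}\phi(r)r^N\dd r\quad\text{whenever } A\subseteq\{\varrho\ge r_1\},\ |A|=\omega_n(r_2^n-r_1^n).
\end{equation}
Radius functions are supplied by Ryff's theorem \cite[Chapter~2, Theorem~7.5]{BS}: if $f$ is measurable on a set $A$ of finite measure, then $|f|=f^*\circ\pi$ a.e.\ for some measure-preserving map $\pi\colon A\to(0,|A|)$.

\subsection{Sobolev spaces}\label{subsec:sob}
The space $V^2_0L^p(\Omega)$ consists of the functions whose extension by zero belongs to $W^{2,p}(\rn)$. Its norm is $\|\nabla^2u\|_p$. By mollification and Fatou's lemma, it suffices to prove our inequalities for $u\in C_c^\infty(\rn)$. All of them are invariant under translations and under $u\mapsto k^\alpha u(k\,\cdot)$, so their best constants do not depend on $\Omega$. If $V$ is radial, then
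\begin{equation}\label{prel:radial}
|\nabla^2V|^2=V''(r)^2+N\,V'(r)^2/r^2,\qquad r=|x|.
\end{equation}

An operator $T$ is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace. Its $k$th \emph{Bernstein number} is the supremum of $\inf\{\|Tx\|: x\in Z,\ \|x\|=1\}$ over all $k$-dimensional subspaces $Z$.

\subsection{Known sharp inequalities}
We use the isoperimetric inequality in the form $\Hd(\partial O)\ge\kappa r^N$ for every bounded open set $O$ with $|O|=\omega_nr^n$. We need three further results.

\emph{The volumetric Minkowski inequality} \cite{AFM}. Let $O$ be a bounded open set with smooth boundary and $|O|=\omega_nr^n$, and let $H$ be the sum of the principal curvatures of $\partial O$. Then
\begin{equation}\label{prel:Mink}
\int_{\partial O}|H|\dd\Hd\ge N\kappa r^{N-1}.
\end{equation}

\emph{Alvino's inequality} \cite{Al}. If $1\le q\le P<n$ and $v$ is Lipschitz with compact support, then
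\begin{equation}\label{prel:Alvino}
\omega_n^{1/n}\Big(\frac nP-1\Big)\|v\|_{L^{nP/(n-P),q}}\le\|\nabla v\|_{L^{P,q}}.
\end{equation}

\emph{Talenti's comparison theorem} \cite{Ta2}, combined with the maximum principle. Let $O$ be a bounded open set with $|O|=\omega_nR^n$. If $0\le v\in W_0^{1,2}(O)$ and $-\Delta v\le c$ in $O$ for a constant $c>0$, then
\begin{equation}\label{prel:Talenti}
v^\star(r)\le \frac c{2n}(R^2-r^2)_+\quad\text{for every }r>0.
\end{equation}

\section{Level sets and the Hessian}\label{sec:level}

In this section, $u\in C_c^\infty(\rn)$ is fixed and not identically zero. It may change sign. The function $g=|\nabla u|$ is Lipschitz. On $\{g>0\}$, set $\nu=\nabla u/g$ and
\[
a=|\nabla g|=|\nabla^2u\,\nu|,\qquad b=|\Delta u-\nu\cdot\nabla^2u\,\nu|=g\,|\operatorname{div}\nu|.
\]
On $\{g=0\}$, where $\nabla g$ and $\nabla^2u$ vanish a.e., set $a=b=0$. Complete $\nu$ to an orthonormal basis by $e_1,\dots,e_N$. Then $|\nabla^2u|^2=a^2+\sum_i|\nabla^2u\,e_i|^2$ and $b=|\sum_ie_i\cdot\nabla^2u\,e_i|$. Hence
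\begin{equation}\label{E:split}
a^2+\frac{b^2}N\le|\nabla^2u|^2\qquad\text{and}\qquad|\Delta u|\le a+b\qquad\text{a.e.}
\end{equation}

The function $U=u^\star$ is Lipschitz (see \cite{Ba}). Apply Ryff's theorem on a large ball, take $\varrho(x)=|x|$ outside it, and correct the result on a null set. This gives a radius function $\varrho$ such that $|u|=U(\varrho)$ everywhere. Set
\[
E_r=\{\varrho<r\},\qquad\Sigma_r=\{\varrho=r\}.
\]

Let $\RR$ be the set of all $r$ such that $U(r)\in(0,\max|u|)$ is a regular value of $|u|$. By Sard's theorem, these values form an open set of full measure in $(0,\max|u|)$. Consequently, $U'=0$ a.e.\ outside $\RR$. Near a regular value, the distribution function of $|u|$ is smooth and has a negative derivative. So, for $r\in\RR$, the set $E_r=\{|u|>U(r)\}$ is open with smooth boundary $\Sigma_r$, and
\begin{equation}\label{E:harm}
\int_{\Sigma_r}\frac{\dd\Hd}g=\frac{\kappa r^N}{|U'(r)|}.
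\end{equation}
The coarea formula takes the form
\begin{equation}\label{E:coarea}
\int_{\rn}Fg\dd x=\int_\RR|U'(r)|\int_{\Sigma_r}F\dd\Hd\dd r\qquad\text{for Borel }F\ge0.
\end{equation}

We begin with two estimates that involve only the level sets of $u$. The second is the usual step in Talenti's method.

\begin{proposition}\label{prop:level}
For every Borel function $w\ge0$,
\begin{equation}\label{E:b}
\int_{\rn}w(\varrho)\,b\dd x\ge N\kappa\int_0^\infty w(r)\,r^{N-1}|U'(r)|\dd r.
\end{equation}
Furthermore,
\begin{equation}\label{E:flux}
\int_{E_r}(a+b)\dd x\ge\kappa r^N|U'(r)|\qquad\text{for a.e. }r>0.
\end{equation}
\end{proposition}

\begin{proof}
For $r\in\RR$, we have $b/g=|H|$ on $\Sigma_r$. Thus \eqref{E:b} follows from \eqref{E:coarea} and \eqref{prel:Mink}.

It is enough to prove \eqref{E:flux} for $r\in\RR$. The sign of $u$ is constant on each component of $E_r$. The divergence theorem and the Cauchy--Schwarz inequality therefore give
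\[
\int_{E_r}|\Delta u|\dd x\ge\int_{\Sigma_r}g\dd\Hd\ge\Hd(\Sigma_r)^2\Big(\int_{\Sigma_r}\frac{\dd\Hd}g\Big)^{-1}.
\]
Now use \eqref{E:split}, \eqref{E:harm}, and the isoperimetric inequality.
\end{proof}

The next theorem estimates $a$ against a weight that first increases and then decreases. The increasing part of the weight is placed according to $|u|$, and the decreasing part according to $g$.

\begin{theorem}\label{thm:key}
Let $R>0$, and let $w\colon[0,\infty)\to[0,\infty)$ be locally Lipschitz with $w(0)=0<w(R)$. Assume that $w$ is nondecreasing on $[0,R]$ and nonincreasing on $[R,\infty)$, and that $w'+Nw/r$ is nonnegative and nonincreasing on $(R,\infty)$. Then there is a radius function $\tilde\varrho$, equal to $\varrho$ on $E_R$, such that
\begin{equation}\label{E:key}
\int_{\rn}w(\tilde\varrho)\,a\dd x\ge\kappa\int_0^\infty(r^Nw)'\,|U'|\dd r.
\end{equation}
\end{theorem}

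\begin{proof}
For $\tau>0$, set $G_\tau=\{g>\tau\}$, and define $\rho(\tau)\ge R$ by
\[
\omega_n\rho(\tau)^n=|E_R\cup G_\tau|.
\]
By Ryff's theorem, we can extend $\varrho|_{E_R}$ to a radius function $\tilde\varrho$ so that, outside $E_R$, $g$ is a.e.\ a nonincreasing function of $\tilde\varrho$. At most countably many level sets of $g$ have positive measure, and $a=0$ a.e.\ on them. Hence $\tilde\varrho=\rho(g)$ a.e.\ on $\{a>0\}\setminus E_R$.

Set
\[
v(r)=\frac{w(\max\{r,R\})}{w(R)},\qquad\phi=r^{-N}(r^Nv)'.
\]
Then $v\le1$ is nonincreasing, and $\phi=N/r$ on $(0,R)$. Since $\phi(R^+)\le N/R$, the function $\phi$ is nonnegative and nonincreasing on all of $(0,\infty)$. A.e.\ on $\{a>0\}$, we have
\[
w(\tilde\varrho)\ge w(\min\{\varrho,R\})\,v(\rho(g))=v(\rho(g))\int_0^Rw'(r_0)\chi_{\{\varrho>r_0\}}\dd r_0.
\]
Let $P(r,\tau)=\Hd(\{g=\tau\}\cap\{\varrho>r\})$. The coarea formula for $g$ gives
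\[
\int_{\rn}w(\tilde\varrho)\,a\dd x\ge\int_0^Rw'(r_0)\int_0^\infty v(\rho(\tau))P(r_0,\tau)\dd\tau\dd r_0.
\]
We claim that, for a.e.\ $r_0\in(0,R)$,
\begin{equation}\label{E:claim}
\int_0^\infty v(\rho(\tau))P(r_0,\tau)\dd\tau\ge\kappa r_0^N|U'(r_0)|+\kappa\int_{r_0}^\infty\phi\,|U'|\,r^N\dd r.
\end{equation}
Multiplying \eqref{E:claim} by $w'(r_0)$ and integrating yields \eqref{E:key}, because
\[
w'(r)\chi_{(0,R)}(r)+w(\min\{r,R\})\phi(r)=r^{-N}(r^Nw)'.
\]
It remains to prove the claim. Fix $r_0\in(0,R)$.

\emph{Step 1: one level of $u$ and one level of $g$.}
Let $\tau>0$ and $r\in\RR$, $r\ge r_0$. Set
\[
\sigma(r,\tau)=\Hd(\Sigma_r\cap\{g\le\tau\}).
\]
In this step, write $\sigma=\sigma(r,\tau)$, $\rho=\rho(\tau)$, and $P=P(r_0,\tau)$. We show that
\begin{equation}\label{E:pair}
v(\rho)P\ge v(r)(\kappa r^N-\sigma)+\int_{G_\tau\setminus E_r}\phi(\varrho)\dd x.
\end{equation}
Define $\bar r\ge r$ by $\omega_n\bar r^{\,n}=|E_r\cup G_\tau|$. The boundary of the bounded open set $E_r\cup G_\tau$ is contained in
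\[
(\Sigma_r\cap\{g\le\tau\})\cup(\{g=\tau\}\cap\{\varrho>r\}).
\]
By the isoperimetric inequality,
\begin{equation}\label{E:iso}
P\ge P(r,\tau)\ge\kappa\bar r^{\,N}-\sigma.
\end{equation}

Suppose that $r\ge R$. Then $\rho\le\bar r$, so
\[
v(\rho)P\ge v(\bar r)P\ge\kappa v(\bar r)\bar r^{\,N}-v(r)\sigma=v(r)(\kappa r^N-\sigma)+\kappa\int_r^{\bar r}\phi(y)y^N\dd y.
\]
Now \eqref{E:pair} follows from \eqref{prel:HL}.

Suppose that $r<R$. Define $r_1\in[r,R]$ by $\omega_nr_1^n=|E_r\cup(G_\tau\cap E_R)|$. Then $\bar r^{\,n}-r_1^n=\rho^n-R^n$. The concavity of $y\mapsto y^{N/n}$ gives $\bar r^{\,N}-r_1^N\ge\rho^N-R^N$. Hence, by \eqref{E:iso},
\[
P\ge\kappa\rho^N-\big[\kappa(R^N-r_1^N)+\sigma\big].
\]
The bracket is nonnegative, $v(\rho)\le1$, and $v=1$ on $[0,R]$. Therefore,
\begin{align*}
v(\rho)P&\ge\kappa v(\rho)\rho^N-\kappa(R^N-r_1^N)-\sigma\\
&=(\kappa r^N-\sigma)+\kappa\int_r^{r_1}\phi(y)y^N\dd y+\kappa\int_R^\rho\phi(y)y^N\dd y.
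\end{align*}
Applying \eqref{prel:HL} to $G_\tau\cap(E_R\setminus E_r)$ and to $G_\tau\setminus E_R$, we obtain \eqref{E:pair} again.

\emph{Step 2: the choice of the level of $u$.}
For $\tau>0$, let
\[
A_\tau=\{r\in\RR:\ r\ge r_0,\ \sigma(r,\tau)\le\kappa r^N\}.
\]
Then
\begin{equation}\label{E:active}
v(\rho(\tau))P(r_0,\tau)\ge\big(\kappa r_0^N-\sigma(r_0,\tau)\big)_++\int_{G_\tau\cap\{\varrho\in A_\tau\}}\phi(\varrho)\dd x,
\end{equation}
where the first term on the right is read as $0$ if $r_0\notin\RR$. Indeed, if $r_0\in A_\tau$, we use \eqref{E:pair} with $r=r_0$. Otherwise, that term vanishes. If $A_\tau$ is then empty, there is nothing to prove. If it is not, we use \eqref{E:pair} for $r\in A_\tau$, drop its nonnegative first term, and let $r$ decrease to $\inf A_\tau$.

\emph{Step 3: integration in $\tau$.}
Let $r_0\in\RR$ and $L=\kappa r_0^N$, so that $L\le\Hd(\Sigma_{r_0})$. Let $g_*$ be the nondecreasing rearrangement of $g|_{\Sigma_{r_0}}$ with respect to $\Hd$. By the Cauchy--Schwarz inequality and \eqref{E:harm},
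\[
\int_0^\infty(L-\sigma(r_0,\tau))_+\dd\tau=\int_0^Lg_*\ge L^2\Big(\int_0^L\frac1{g_*}\Big)^{-1}\ge L\,|U'(r_0)|.
\]
This is the first term in \eqref{E:claim}. For a.e.\ $r_0\notin\RR$, that term is zero.

For $r\in\RR$, set $\tau_r=\sup\{\tau:\sigma(r,\tau)\le\kappa r^N\}\in(0,\infty]$. Then
\[
\Hd(\Sigma_r\cap\{g\le\tau_r\})\ge\kappa r^N.
\]
This follows from the right continuity of $\sigma(r,\cdot)$ if $\tau_r<\infty$, and from the isoperimetric inequality if $\tau_r=\infty$. By Fubini's theorem and \eqref{E:coarea},
\begin{align*}
\int_0^\infty\int_{G_\tau\cap\{\varrho\in A_\tau\}}\phi(\varrho)\dd x\dd\tau
&=\int_{\{\varrho\in\RR,\ \varrho\ge r_0\}}\phi(\varrho)\min\{g,\tau_\varrho\}\dd x\\
&=\int_{\RR\cap[r_0,\infty)}\phi\,|U'|\int_{\Sigma_r}\min\Big\{1,\frac{\tau_r}g\Big\}\dd\Hd\dd r\\
&\ge\kappa\int_{r_0}^\infty\phi\,|U'|\,r^N\dd r.
\end{align*}
Thus \eqref{E:claim} follows by integrating \eqref{E:active}.
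\end{proof}

\section{The norm of the optimal embedding}\label{sec:opt}

The case $p>2$ requires two auxiliary results. The first is standard (cf.~\cite{BrS}), and we include its short proof.

\begin{proposition}\label{prop:obstacle}
Let $\lambda>0$, and let $F\in L^\infty(\rn)$ have compact support. There is a unique compactly supported $z=z[F,\lambda]\in W^{2,2}(\rn)\cap C(\rn)$ such that
\begin{equation}\label{E:obstacle}
-\Delta z+\lambda\xi=F\quad\text{for some $\xi$ with $|\xi|\le1$ and $\xi=\sgn z$ on $\{z\ne0\}$}.
\end{equation}
If $F_1\le F_2$, then $z[F_1,\lambda]\le z[F_2,\lambda]$.
\end{proposition}

\begin{proof}
Let $z_1,z_2$ solve \eqref{E:obstacle} in a ball, with zero boundary values and data $F_1\le F_2$. On $\{z_1>z_2\}$, we have $\xi_1\ge\xi_2$. Testing the difference of the equations with $(z_1-z_2)_+$ thus gives $z_1\le z_2$. This proves comparison and uniqueness.

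Choose $M>\lambda$ and $r_1$ so that $|F|\le M\chi_{B_{r_1}}$, and define $r_2$ by $\lambda r_2^n=Mr_1^n$. For $\varepsilon>0$, let $z_\varepsilon$ minimize
\[
\int_{B_{2r_2}}\Big(\frac12|\nabla z|^2+\lambda\sqrt{z^2+\varepsilon}-Fz\Big)\dd x
\]
over $W^{1,2}_0(B_{2r_2})$. Then $|\Delta z_\varepsilon|\le M+\lambda$, so the $z_\varepsilon$ are bounded in $W^{2,k}(B_{2r_2})$ for every $k<\infty$. Along a sequence $\varepsilon\to0$, they converge uniformly and $z_\varepsilon/\sqrt{z_\varepsilon^2+\varepsilon}$ converges weakly$^*$. The limits $z$ and $\xi$ satisfy \eqref{E:obstacle} in $B_{2r_2}$.

The Newtonian potential $Z$ of $M\chi_{B_{r_1}}-\lambda\chi_{B_{r_2}}$ is radially nonincreasing and vanishes outside $B_{r_2}$. It solves \eqref{E:obstacle} with the datum $M\chi_{B_{r_1}}$. By comparison, $|z|\le Z$. So the extension of $z$ by zero is the required solution.
\end{proof}

\begin{proposition}\label{prop:balayage}
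Let $2<p<n/2$ and $u\in C_c^\infty(\rn)$. There is a function $\Lambda\in L^p(\rn)$ such that
\begin{equation}\label{E:Lambda}
\frac{n+p^2-2p}{np^2}\,\|\Lambda\|_p^2\le\|\nabla^2u\|_p^2\qquad\text{and}\qquad n\alpha\,J(u)\le\|\Lambda\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Set $f=|\Delta u|$, $z_\lambda=z[f,\lambda]$, and $\tilde z_\lambda=z[-\Delta u,\lambda]$. By comparison, $|\tilde z_\lambda|\le z_\lambda$. Let $O_\lambda$ be the bounded open set $\{z_\lambda>0\}$.

Since $\Delta z_\lambda=0$ a.e.\ outside $O_\lambda$, the function $\xi_\lambda$ associated with $z_\lambda$ equals $f/\lambda$ there. So $\xi_\lambda\ge0$, and
\begin{equation}\label{E:zl}
-\Delta z_\lambda=(f-\lambda)\chi_{O_\lambda},\qquad f\le\lambda\text{ a.e.\ outside }O_\lambda,\qquad\int_{O_\lambda}f=\lambda|O_\lambda|.
\end{equation}
The last identity follows by integrating the first. If $\lambda<\lambda'$, then $z_{\lambda'}=z[f-(\lambda'-\lambda)\xi_{\lambda'},\lambda]\le z_\lambda$, so $O_{\lambda'}\subseteq O_\lambda$. Moreover, $O_\lambda=\emptyset$ for $\lambda\ge\|f\|_\infty$, and $|O_\lambda|\le\|f\|_1/\lambda$. Hence
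\[
\Lambda=\int_0^\infty\chi_{O_\lambda}\dd\lambda
\]
belongs to $L^p$, and $\Lambda^k=\int_0^\infty k\lambda^{k-1}\chi_{O_\lambda}\dd\lambda$ for every $k>0$.

We prove the first inequality in \eqref{E:Lambda}. Set $v=u-\tilde z_\lambda$. Then $|\Delta v|\le\lambda$, and $\nabla^2v=\nabla^2u$ a.e.\ outside $O_\lambda$. Every $\varphi\in W^{2,2}(\rn)$ satisfies $\int(|\nabla^2\varphi|^2-(\Delta\varphi)^2)=0$. We apply this to $u$ and to $v$, and use $|\nabla^2v|^2\ge(\Delta v)^2/n$. This gives
\[
\int_{O_\lambda}\big(|\nabla^2u|^2-f^2\big)=\int_{O_\lambda}\big(|\nabla^2v|^2-(\Delta v)^2\big)\ge-\frac Nn\lambda^2|O_\lambda|.
\]
Multiplying by $(p-2)\lambda^{p-3}$ and integrating in $\lambda$, we obtain
\[
\int\Lambda^{p-2}|\nabla^2u|^2\ge\int\Lambda^{p-2}f^2-\frac Nn\,\frac{p-2}p\int\Lambda^p.
\]
In the same way, \eqref{E:zl} yields $\int\Lambda^{p-1}f=\frac{p-1}p\int\Lambda^p$. By the Cauchy--Schwarz inequality, $\int\Lambda^{p-2}f^2\ge(\frac{p-1}p)^2\int\Lambda^p$. Since
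\[
\Big(\frac{p-1}p\Big)^2-\frac Nn\,\frac{p-2}p=\frac{n+p^2-2p}{np^2},
\]
the first inequality follows from $\int\Lambda^{p-2}|\nabla^2u|^2\le\|\Lambda\|_p^{p-2}\|\nabla^2u\|_p^2$.

We turn to the second inequality. Let $|O_\lambda|=\omega_nR_\lambda^n$. Fix $\theta>1$. For $j\in\mathbb Z$, set $\lambda_j=\theta^j$ and $d_j=z_{\lambda_j}-z_{\lambda_{j+1}}$. The function $d_j\ge0$ is continuous and vanishes outside $O_{\lambda_j}$, so it belongs to $W_0^{1,2}(O_{\lambda_j})$. By \eqref{E:zl},
\[
-\Delta d_j\le\lambda_{j+1}-\lambda_j=\theta(\lambda_j-\lambda_{j-1}).
\]
By \eqref{prel:Talenti} and the monotonicity of $R_\lambda$,
\[
\sum_jd_j^\star(r)\le\frac\theta{2n}\int_0^\infty(R_\lambda^2-r^2)_+\dd\lambda=\frac\theta n\int_r^\infty y\,\Lambda^\star(y)\dd y=\frac{\theta r^2}n\int_1^\infty y\,\Lambda^\star(ry)\dd y.
\]
Each $z_{\lambda_i}$ equals the finite sum $\sum_{j\ge i}d_j$. So \eqref{prel:HLP} and Minkowski's integral inequality give
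\begin{equation}\label{E:Jz}
J(z_{\lambda_i})\le\frac\theta n\,\|\Lambda\|_p\int_1^\infty y^{1-n/p}\dd y=\frac\theta{n\alpha}\|\Lambda\|_p.
\end{equation}

Finally, $-\Delta(u-\tilde z_\lambda)=\lambda\tilde\xi$, where $|\tilde\xi|\le1$ and $\tilde\xi\tilde z_\lambda\ge0$. Therefore, $\|\nabla(u-\tilde z_\lambda)\|_2^2\le\lambda\|u\|_1$. By the Sobolev inequality, $\tilde z_\lambda\to u$ in $L^{2n/(n-2)}$ as $\lambda\to0$. It follows that $|u|\le\sup_iz_{\lambda_i}$ a.e. Letting $i\to-\infty$ and then $\theta\to1$ in \eqref{E:Jz} completes the proof.
\end{proof}

We now prove our first main result.

\begin{theorem}\label{thm:main}
Let $1<p<n/2$, and let $\Omega\subseteq\rn$ be a bounded domain. The norm of the embedding $V^2_0L^p(\Omega)\hookrightarrow L^{p^*,p}(\Omega)$ is
\[
S_{n,p}=\frac{p^2}{\omega_n^{2/n}\,(n-2p)\sqrt{n(n+p^2-2p)}}.
\]
For every $\varepsilon>0$, there is a subspace of $V^2_0L^p(\Omega)$, isometric to $\ell_p$, on which
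\[
\|u\|_{L^{p^*,p}}\ge(S_{n,p}-\varepsilon)\|\nabla^2u\|_p.
\]
In particular, every Bernstein number of the embedding equals $S_{n,p}$.
\end{theorem}

\begin{proof}
Set $\gamma=\alpha\sqrt{(\alpha+1)^2+N}$. Since $(\alpha+1)^2+N=n(n+p^2-2p)/p^2$, we have $S_{n,p}=\omega_n^{-2/n}/\gamma$. By \eqref{prel:J}, the upper bound for the norm amounts to
\begin{equation}\label{E:goal}
\gamma J(u)\le\|\nabla^2u\|_p\qquad\text{for every }u\in C_c^\infty(\rn).
\end{equation}
For $p>2$, this is the combination of the two inequalities in \eqref{E:Lambda}.

Let $p\le2$. We use the notation of Section~\ref{sec:level}. Apply \eqref{prel:Alvino} with $q=p$ twice, first to $g$ with $P=p$ and then to $u$ with $P=np/(n-p)$. This gives
\[
\|a\|_p\ge\alpha(\alpha+1)J(u).
\]
Next, use \eqref{E:b} with $w(r)=(U(r)/r^2)^{p-1}$, for which $\|w(\varrho)\|_{p'}=J(u)^{p-1}$. By H\"older's inequality and integration by parts,
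\[
J(u)^{p-1}\|b\|_p\ge N\kappa\int_0^\infty U^{p-1}|U'|\,r^{n-2p}\dd r=N\alpha J(u)^p.
\]
Since $p/2\le1$, the reverse Minkowski inequality and \eqref{E:split} yield
\[
\|\nabla^2u\|_p^2\ge\Big\|a^2+\frac{b^2}N\Big\|_{p/2}\ge\|a\|_p^2+\frac{\|b\|_p^2}N\ge\gamma^2J(u)^2.
\]
So \eqref{E:goal} holds for every $p\in(1,n/2)$.

To see that $\gamma$ is sharp, take $0\ne\eta\in C_c^\infty(\R)$ and set $u_L(x)=|x|^{-\alpha}\eta(L^{-1}\log|x|)$. By \eqref{prel:radial},
\[
\|\nabla^2u_L\|_p^p=\kappa L\big(\gamma^p\|\eta\|_{L^p(\R)}^p+o(1)\big)\qquad\text{as }L\to\infty.
\]
By the Hardy--Littlewood inequality, $J(u_L)^p\ge\int|u_L|^p|x|^{-2p}\dd x=\kappa L\|\eta\|_{L^p(\R)}^p$. In view of Subsection~\ref{subsec:sob}, the norm equals $S_{n,p}$.

The subspace is constructed as in \cite{LM23}. Let $0<\varepsilon<S_{n,p}$. Choose $u\in C_c^\infty(\rn)$ and $\delta\in(0,1)$ such that $\|\nabla^2u\|_p=1$ and
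\[
\int_\delta^{1/\delta}u^*(t)^p\,t^{-2p/n}\dd t\ge(S_{n,p}-\varepsilon)^p.
\]
Choose copies $u_j=k_j^\alpha u(k_j(\cdot-x_j))$ with disjoint supports in $\Omega$ and with $k_{j+1}^n\ge\delta^{-2}k_j^n$. Then $\|\nabla^2\sum c_ju_j\|_p^p=\sum|c_j|^p$. The intervals $(\delta k_i^{-n},\delta^{-1}k_i^{-n})$ are disjoint. On the $i$th one, we use $(\sum c_ju_j)^*\ge|c_i|u_i^*$. Summing over $i$ gives
\[
\Big\|\sum c_ju_j\Big\|_{L^{p^*,p}}^p\ge(S_{n,p}-\varepsilon)^p\sum|c_j|^p.\qedhere
\]
\end{proof}

\begin{remark}
By the Hardy--Littlewood inequality, \eqref{E:goal} contains the Rellich inequality $\gamma\,\||x|^{-2}u\|_p\le\|\nabla^2u\|_p$ for the full Hessian. The functions $u_L$ show that it is sharp too.
\end{remark}

\section{Marcinkiewicz targets and the isocapacitary inequality}\label{sec:weak}

In this section, we assume in addition that $p\le2$. Set
\[
\Psi_1=\chi_{(1,\infty)},\qquad\Psi_2(r)=\min\{r^n,1\}.
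\]
If $U=u^\star$ is Lipschitz and vanishes at infinity, then
\begin{equation}\label{E:Psi}
u^*(\omega_n)=\int_0^\infty\Psi_1|U'|\dd r,\qquad u^{**}(\omega_n)=\int_0^\infty\Psi_2|U'|\dd r.
\end{equation}
We first construct the radial extremals. Their Euler--Lagrange equations provide weights of exactly the shape required in Theorem~\ref{thm:key}. We write $w^\pm=\max\{\pm w,0\}$.

\begin{proposition}\label{prop:ODE}
Let $\Psi\in\{\Psi_1,\Psi_2\}$. There are a positive, radially decreasing Lipschitz function $V$ on $\rn$, bounded locally Lipschitz functions $w_1,w_2$ on $(0,\infty)$, and $R>1$ with the following properties.
\begin{enumerate}
\item[(i)] $V$ is the uniform limit of functions from $C_c^\infty(\rn)$ whose Hessians converge to $\nabla^2V$ in $L^p$.
\item[(ii)] $(r^Nw_1)'+Nr^{N-1}w_2=\Psi$ a.e.
\item[(iii)] $(w_1^2+Nw_2^2)^{1/2}=|\nabla^2V|^{p-1}$ and $\|\nabla^2V\|_p^p=\kappa\int_0^\infty\Psi|V'|\dd r$.
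\item[(iv)] $w_2\ge w_1^-$. The function $w_1$ is negative near $0$ and nondecreasing on $(0,R]$.
\item[(v)] The functions $w_1$, $w_2$, and $w_1'+Nw_1/r$ are positive and nonincreasing on $[R,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A dot denotes the derivative with respect to $t=\log r$. For $\beta\in\R$, set
\[
h(\beta)=(N+\beta^2)^{\frac{p-2}2},\qquad j(\beta)=\beta h(\beta),\qquad\Gamma(\beta)=h(\beta)(\beta+1)\big(N-(p-1)\beta\big).
\]
Since $1<p\le2$,
\begin{equation}\label{E:jprime}
j'(\beta)=h(\beta)\,\frac{N+(p-1)\beta^2}{N+\beta^2}\ge(p-1)h(\beta)>0.
\end{equation}
For $d\in\{2-n,2\}$, consider the system
\begin{equation}\label{E:system}
j'(\beta)\dot\beta=\zeta-\Gamma(\beta),\qquad\dot\zeta=\big(d+(p-1)(\beta+1)\big)\zeta
\end{equation}
in the invariant half-plane $\zeta>0$. Note that
\begin{equation}\label{E:turn}
\dot\beta=0\quad\text{implies}\quad j'(\beta)\ddot\beta=\dot\zeta.
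\end{equation}

\emph{Step 1: the outer orbit.}
Let $d=2-n$ and $\beta_\infty=\frac{n-2}{p-1}-1=1+p'\alpha$. We have $\Gamma(\beta_\infty)>0$, because $N-(p-1)\beta_\infty=p$. The point $(\beta_\infty,\Gamma(\beta_\infty))$ is an equilibrium. Its Jacobian matrix has positive off-diagonal entries and a zero lower right entry. So it is a saddle, and its stable direction has a nonzero $\beta$-component. Hence there is an orbit converging to it along which $\dot\beta>0$ for large $t$.

In fact, $\dot\beta>0$ along the whole orbit. At a last zero of $\dot\beta$, we would have $\beta<\beta_\infty$. Then $\dot\zeta<0$, so $\ddot\beta<0$ by \eqref{E:turn}, which is impossible.

Follow the orbit backward in time. While $\beta\ge-1$, the function $\zeta$ grows at most exponentially, so the solution continues to exist. If $\beta>-1$ held for all times, we would have $\zeta\to\infty$ and $\dot\beta\to\infty$ as $t\to-\infty$, a contradiction. Thus the orbit reaches $\beta=-1$. This part of it, together with the equilibrium, is the graph of a continuous function $Z\colon[-1,\beta_\infty]\to(0,\infty)$.

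\emph{Step 2: the inner part.}
If $\Psi=\Psi_1$, we parametrize the outer orbit so that $\beta(0)=-1$. We use it for $t\ge0$, and set $\beta=-1$ for $t<0$.

If $\Psi=\Psi_2$, consider \eqref{E:system} with $d=2$. In the variables $(j,\zeta)$, the equilibrium $\beta=-1$, $\zeta=0$ has the eigenvalues $-n$ and $2$, and the unstable direction is $(1,n+2)$. So there is an orbit leaving it with $\zeta>0$ and $\dot\beta>0$. As $\dot\zeta>0$ for $\beta\ge-1$, \eqref{E:turn} shows that $\dot\beta$ has no first zero. If $\beta$ stayed below $\beta_\infty$, the solution would be global, with $\zeta\to\infty$ and $\dot\beta\to\infty$. Hence the orbit reaches $\beta=\beta_\infty$, and there $\zeta>\Gamma(\beta_\infty)=Z(\beta_\infty)$. Near its beginning, $\zeta<Z(\beta)$. So it meets the outer orbit. We place a meeting point at $t=0$, and follow the inner orbit for $t\le0$ and the outer orbit for $t\ge0$.

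In both cases, $-1\le\beta<\beta_\infty$.

\emph{Step 3: the functions $V$, $w_1$, $w_2$.}
Let $\psi=r^{2-n}\Psi$. Where $\psi>0$, define $s>0$ by
\[
(s/r)^{p-1}=\psi/\zeta.
\]
If $\Psi=\Psi_1$, extend $s/r$ continuously by a constant to $(0,1]$. Then $s$ is continuous, and $\dot s=-\beta s$ by \eqref{E:system}. As $r\to0$, $s/r$ has a finite positive limit, since $\beta+1$ decays exponentially in $t$. As $r\to\infty$, $s$ is comparable to $r^{-\beta_\infty}$. Set
\[
V(r)=\int_r^\infty s(y)\dd y,\qquad w_2=h(\beta)(s/r)^{p-1},\qquad w_1=\beta w_2.
\]
Then $V$ is locally of class $C^{1,1}$, and $|\nabla^kV|=O(r^{-p'\alpha-k})$ at infinity for $k=0,1,2$. Since $p'\alpha>\alpha$, cutting off and mollifying gives (i).

We have
\begin{equation}\label{E:w1dot}
\dot w_1=(s/r)^{p-1}\big(j'(\beta)\dot\beta-(p-1)(\beta+1)j(\beta)\big).
\end{equation}
Consequently,
\begin{equation}\label{E:EL}
\dot w_1+N(w_1+w_2)=(s/r)^{p-1}\big(j'(\beta)\dot\beta+\Gamma(\beta)\big)=\psi,
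\end{equation}
which is (ii). By \eqref{prel:radial}, $|\nabla^2V|^2=(s/r)^2(\beta^2+N)$. This gives the first identity in (iii). It also gives $|\nabla^2V|^p=-w_1s'+Nw_2s/r$. Integrating by parts and using (ii), we obtain the second identity. The boundary terms vanish, because $r^Nw_1s$ is $O(r^n)$ at $0$ and $O(r^{1-\beta_\infty})$ at infinity.

\emph{Step 4: the shape of the weights.}
We have $w_2\ge w_1^-$ because $\beta\ge-1$, and $w_1$ is negative near $0$. By \eqref{E:w1dot},
\begin{equation}\label{E:neg}
\dot w_1>0\qquad\text{wherever }\beta\le0\text{ and }\dot\beta>0.
\end{equation}
We will also use the identity
\begin{equation}\label{E:w2dot}
-\frac{\dot w_2}{w_2}=(p-1)(\beta+1)+(2-p)\frac{\beta\dot\beta}{N+\beta^2}.
\end{equation}
It shows that $\dot w_2<0$ wherever $\beta>0$.

First, $w_1$ is nondecreasing for $t\le0$, and $\dot w_1>0$ for small $t>0$. For $\Psi_1$, this holds because $w_1$ is constant for $t\le0$ and \eqref{E:neg} applies for small $t>0$. For $\Psi_2$, the function $\dot w_1$ is continuous, and it is positive near $-\infty$. Suppose that it had a first zero in $(-\infty,0]$. There $\beta>0$ by \eqref{E:neg}. By \eqref{E:EL}, the left derivative of $\dot w_1$ there would be $2\psi-N\dot w_2>0$, which is impossible.

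Now consider a point $t>0$ at which $\dot w_1\le0$. There $\beta>0$ by \eqref{E:neg}, and $\dot\beta\le\beta(\beta+1)$ by \eqref{E:w1dot} and \eqref{E:jprime}. So \eqref{E:w2dot} gives
\begin{equation}\label{E:w2bound}
-\dot w_2\le(\beta+1)w_2=w_1+w_2,
\end{equation}
and the inequality is strict if $p<2$. If $\dot w_1=0$ at this point, then $\psi=N(w_1+w_2)$. Differentiating \eqref{E:EL}, we get
\[
\ddot w_1=(2-n)\psi-N\dot w_2\le(3-n)\psi.
\]
Hence $\ddot w_1<0$, since either $p<2$ or $n\ge5$. Thus $\dot w_1$ has at most one zero in $t>0$. It has one, because $w_1$ is positive for large $r$ and tends to $0$. Let this zero be $t=\log R$. Then (iv) holds, and $w_1$ and $w_2$ are positive and decreasing on $[R,\infty)$.

It remains to treat $\phi=w_1'+Nw_1/r$ on $[R,\infty)$. By \eqref{E:w1dot} and the inequality $(p-1)(\beta+1)\le n-2$,
\[
r\phi=\dot w_1+Nw_1\ge w_1>0.
\]
By \eqref{E:EL}, $r\phi=\psi-Nw_2$. Differentiating this and using \eqref{E:w2bound}, we obtain
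\begin{align*}
r^2\phi'&=(2-n)\psi-N\dot w_2-r\phi\\
&\le(2-n)(r\phi+Nw_2)+N(w_1+w_2)-r\phi\\
&=-N(r\phi-w_1)-(n-3)Nw_2\le0.
\end{align*}
This proves (v).
\end{proof}

We can now prove our second main result. Let $V_1$ and $V_2$ be the functions given by Proposition~\ref{prop:ODE} for $\Psi_1$ and $\Psi_2$, respectively.

\begin{theorem}\label{thm:weak}
Let $1<p\le2$ and $p<n/2$, and let $\Omega\subseteq\rn$ be a bounded domain. Every $u\in V^2_0L^p(\Omega)$ satisfies
\begin{align}
\sup_{t>0}t^{1/p^*}u^*(t)&\le\frac{\omega_n^{1/p^*}V_1^*(\omega_n)}{\|\nabla^2V_1\|_p}\,\|\nabla^2u\|_p,\label{E:weak1}\\
\sup_{t>0}t^{1/p^*}u^{**}(t)&\le\frac{\omega_n^{1/p^*}V_2^{**}(\omega_n)}{\|\nabla^2V_2\|_p}\,\|\nabla^2u\|_p,\label{E:weak2}
\end{align}
and both constants are sharp.

Moreover, if $K\subseteq\rn$ is compact and $B$ is a closed ball with $|B|=|K|>0$, then the capacity \eqref{intro:cap} satisfies
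\[
\capa_p(K)\ge\capa_p(B).
\]
\end{theorem}

\begin{proof}
Let $\Psi\in\{\Psi_1,\Psi_2\}$, and take $V,w_1,w_2,R$ from Proposition~\ref{prop:ODE}. Let $0\ne u\in C_c^\infty(\rn)$. We use the notation of Section~\ref{sec:level}.

By (iv) and (v), Theorem~\ref{thm:key} applies to $w_1^+$. It provides a radius function $\tilde\varrho$, equal to $\varrho$ on $E_R$, such that
\[
\int w_1^+(\tilde\varrho)\,a\dd x\ge\kappa\int_0^\infty(r^Nw_1^+)'\,|U'|\dd r.
\]
The function $w_1^-$ is nonincreasing and vanishes on $[R,\infty)$. Integrating \eqref{E:flux} against $-(w_1^-)'$ gives
\[
\int w_1^-(\varrho)\,(a+b)\dd x\ge-\kappa\int_0^\infty(w_1^-)'\,r^N|U'|\dd r.
\]
Since $w_2\ge w_1^-$, \eqref{E:b} gives
\[
\int(w_2-w_1^-)(\varrho)\,b\dd x\ge N\kappa\int_0^\infty(w_2-w_1^-)\,r^{N-1}|U'|\dd r.
\]
We add these three inequalities. Using (ii) and the fact that $w_1^-(\varrho)=w_1^-(\tilde\varrho)$ a.e., we arrive at
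\begin{equation}\label{E:sum}
\kappa\int_0^\infty\Psi|U'|\dd r\le\int\big(|w_1(\tilde\varrho)|\,a+w_2(\varrho)\,b\big)\dd x\le\int W\,|\nabla^2u|\dd x,
\end{equation}
where $W^2=w_1(\tilde\varrho)^2+Nw_2(\varrho)^2$. The last step uses the Cauchy--Schwarz inequality and \eqref{E:split}.

Next, we show that
\begin{equation}\label{E:W}
\int W^{p'}\dd x\le\kappa\int_0^\infty(w_1^2+Nw_2^2)^{p'/2}r^N\dd r=\|\nabla^2V\|_p^p.
\end{equation}
The equality follows from (iii). On $E_R$, the two radius functions agree, so the integral over $E_R$ equals the part of the middle integral over $(0,R)$. Now restrict $w_1(\tilde\varrho)^2$ and $Nw_2(\varrho)^2$ to $\rn\setminus E_R$. By (v), their nonincreasing rearrangements take the values $w_1(r)^2$ and $Nw_2(r)^2$ at the point $\omega_n(r^n-R^n)$. Since $p'/2\ge1$, we may apply \eqref{prel:HLP} with $Y=L^{p'/2}$. This proves \eqref{E:W}.

By \eqref{E:sum}, \eqref{E:W}, H\"older's inequality, and (iii),
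\[
\frac{\int_0^\infty\Psi|U'|\dd r}{\|\nabla^2u\|_p}\le\frac{\|\nabla^2V\|_p^{p-1}}\kappa=\frac{\int_0^\infty\Psi|V'|\dd r}{\|\nabla^2V\|_p}.
\]
In view of \eqref{E:Psi}, this gives the bounds in \eqref{E:weak1} and \eqref{E:weak2} at $t=\omega_n$. Dilation gives them for every $t>0$. Their sharpness follows from (i) and Subsection~\ref{subsec:sob}.

For the last assertion, we may assume that $B$ is the closed unit ball. Let $u\in C_c^\infty(\rn)$ satisfy $u\ge1$ on $K$. Since $u^*$ is continuous, $u^*(\omega_n)\ge1$. So \eqref{E:weak1} yields
\[
\capa_p(K)\ge\|\nabla^2V_1\|_p^p\big/V_1^*(\omega_n)^p.
\]
On the other hand, $V_1/V_1^*(\omega_n)\ge1$ on $B$. By (i), the right-hand side is therefore at least $\capa_p(B)$.
\end{proof}

\begin{remark}
We do not prove Theorem~\ref{thm:weak} for $p>2$, where the argument for \eqref{E:W} fails. Nor do we determine the constants for the intermediate targets $L^{p^*,q}$, $p<q<\infty$. For these, the function $\Psi$ depends on $u$, and the resulting weights need not have the shape required in Theorem~\ref{thm:key}. Both of our methods are specific to second derivatives.
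\end{remark}

\end{document}
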